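\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof of uniqueness in the hyperbolic inverse problem
with data on a part of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Eskin's theorem that a self-adjoint second order
hyperbolic operator is determined, up to a diffeomorphism and a gauge
transformation, by finite time measurements on a part of the boundary.
The data define a unitary operator. The continuous multipliers that it
carries to continuous multipliers form an algebra, and a connectedness
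argument shows that this algebra contains every continuous function. No
local reconstruction and no gluing are needed.
\end{abstract}

\section{Introduction.}

In a bounded connected domain $\Omega\subset\R^n$, $n\ge2$, with smooth
boundary, we study the equation $Lu=u_{tt}+Pu=0$, where
\begin{equation}\label{eq:P}
P=\sum_{j,k=1}^n\frac1{\sqrt{|g|}}
\Big(-i\frac{\partial}{\partial x_j}+A_j\Big)\sqrt{|g|}\,g^{jk}
\Big(-i\frac{\partial}{\partial x_k}+A_k\Big)+V .
\end{equation}
The coefficients are real, smooth in $\Om$ and independent of $t$. The
metric $g=\|g^{jk}\|^{-1}$ has determinant $|g|$, and $d(x,y)$ is the
infimum of the $g$-lengths of the paths in $\Om$ from $x$ to $y$. On
$\partial\Omega$ put
\[
Nu=\sum_{j=1}^n\nu^j\Big(\frac{\partial u}{\partial x_j}+iA_ju\Big),
\]
where $\nu$ is the exterior unit normal for $g$.

Fix a nonempty open set $\Gamma_0\subset\partial\Omega$. For
$f\in C_0^\infty(\Gamma_0\times\R)$ let $u^f$ be the solution of $Lu=0$
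that equals $f$ on $\partial\Omega\times\R$ and vanishes for large negative
$t$. The Dirichlet-to-Neumann (D-to-N) operator is
$\Lambda f=Nu^f|_{\Gamma_0\times\R}$. The gauge group $G_0(\Om)$ consists
of the smooth nowhere vanishing functions $c$ on $\Om$ with $c=1$ on
$\overline{\Gamma_0}$. The operator $c^{-1}Pc$ is obtained from $P$ by
replacing $A_j$ with $A_j-ic^{-1}\partial c/\partial x_j$.

The following is Theorem 1.1 of \cite{E2}.

\begin{theorem}\label{theo:main}
Let $L_p=\partial_t^2+P_p$, $p=1,2$, be operators as above in domains
$\Omega_p$, and let $\Gamma_0$ be a nonempty open part of both
$\partial\Omega_1$ and $\partial\Omega_2$. Assume that
$T_0>2\max_{x\in\Om_1}d_1(x,\Gamma_0)$ and that
$\Lambda_1f=\Lambda_2f$ on $\Gamma_0\times(0,T_0)$ for all
$f\in C_0^\infty(\Gamma_0\times(0,T_0))$. Then there are a diffeomorphism
$\varphi:\Om_2\to\Om_1$, equal to the identity on $\Gamma_0$, and
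$c\in G_0(\Om_1)$ such that
\begin{equation}\label{eq:main}
P_2\big((cu)\circ\varphi\big)=(c\,P_1u)\circ\varphi,
\qquad u\in C^\infty(\Om_1).
\end{equation}
\end{theorem}

In the notation of \cite{E2}, (\ref{eq:main}) reads
$c\circ\varphi\circ L_2=L_1$. As there, the condition on $T_0$ involves
only the first operator, and the metrics are not assumed to agree on
$\Gamma_0$. Domains with unknown obstacles are included.

Results of this kind come from the boundary control (BC) method of Belishev
\cite{B1} and Belishev and Kurylev \cite{BK}, combined with Tataru's unique
continuation theorem \cite{T}. For data on a part of the boundary see
\cite{KK}, \cite{KKL}, \cite{E1}, \cite{E2}, \cite{LO}, and \cite{KOP},
which also covers vector bundles. These proofs recover the operator near
$\Gamma_0$, move the data into the interior, repeat, and assemble the
pieces. On manifolds without boundary the iteration can be avoided
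\cite{HLOS}, \cite{SS}, because the distances to an open set separate
points. The distances to $\Gamma_0$ need not do so (see Remark 4.1).

The closest predecessor of our proof is the algebraic form of the
BC-method. Belishev and Demchenko \cite{BD} recover a manifold, from data
on its whole boundary, as the spectrum of the algebra generated by the
distances to boundary sets. Belishev \cite{B2} enlarges families of
subspaces by letting waves propagate from them. We use both ideas. The new
point is to take the \emph{largest} algebra of multipliers that is common
to the two problems. With a nonnegative function, it contains the distance
to the zero set of that function, and an elementary lemma about one domain
(Lemma \ref{lma:alg}) shows that such an algebra is everything. This
replaces both the local and the global reconstruction. We use no geometric
optics, no boundary determination, no cut locus and no extension of
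diffeomorphisms. Apart from textbook facts, the only result we quote is
Tataru's local theorem.

In \S2 we derive the standard tools of the BC-method in the form we need.
In \S3 we construct a unitary operator from the data, and in \S4 we show
that it is given by a diffeomorphism and a gauge transformation.

\section{The direct problem and the controllability lemma.}

Let $H=L^2(\Omega,\sqrt{|g|}\,dx)$, and let $d\sigma$ be the surface measure
of $g$. We write $B(E,\tau)=\{x\in\Om:d(x,E)<\tau\}$, and $L^2(E)$ for the
subspace of functions in $H$ that vanish a.e.\ outside $E$. With the
Dirichlet condition, $P$ is self-adjoint and bounded below in $H$. By
elliptic regularity, the intersection $\D$ of the domains of all powers of
$P$ consists of the $\psi\in C^\infty(\Om)$ with $P^k\psi|_{\partial\Omega}=0$
for all $k\ge0$. Put
\[
C(t)=\cos(t\sqrt P),\qquad S(t)=\int_0^tC(s)\,ds,\qquad Wf=u^f(\cdot,0).
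\]
The operators $C(t)$ are bounded and self-adjoint, and
\begin{equation}\label{eq:cos}
2C(s)C(t)=C(t+s)+C(t-s).
\end{equation}
The functions $u^f$, and $S(t)\psi$ for $\psi\in\D$, are smooth on
$\Om\times\R$. Waves travel with speed at most one: $C(t)\psi$ is supported
within distance $|t|$ of $\supp\psi$, and $\supp Wf\subset B(\Gamma,\tau)$
if $\supp f\subset\Gamma\times(-\tau,\infty)$. For these facts see
\cite[Chapter 2]{KKL} and \cite[\S2]{KOP}.

\begin{theorem}[Tataru \cite{T}]\label{theo:T}
Let $v\in H^1_{loc}$ solve $Lv=0$ near a point $(x_0,t_0)$, $x_0\in\Omega$.
Let $\Phi$ be a smooth real function with $|\Phi_t|<|\nabla_x\Phi|_g$ at
this point. If $v$ vanishes in the part of a neighborhood of $(x_0,t_0)$
where $\Phi<\Phi(x_0,t_0)$, then $v$ vanishes near $(x_0,t_0)$.
\end{theorem}

The next lemma is its well-known global form (cf.\ \cite{KKL}).

\begin{lemma}\label{lma:uc}
Let $v$ be a smooth solution of $Lv=0$ on $\Om\times(-\tau,\tau)$. Suppose
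that $v=0$ on $E\times(-\tau,\tau)$ with $E$ open in $\Om$, or that
$v=Nv=0$ on $E\times(-\tau,\tau)$ with $E$ open in $\partial\Omega$. Then
$v(x,t)=0$ whenever $d(x,E)+|t|<\tau$.
\end{lemma}

{\bf Proof:} For $x\in\Omega$ let $\theta(x)$ be the largest
$s\in[0,\tau]$ such that $\{x\}\times(-s,s)$ does not meet $\supp v$. Let
$B(x,\delta)\subset\Omega$ be a ball of normal coordinates. We claim that
\begin{equation}\label{eq:theta}
\theta(y)\ge\theta(x)-d(x,y),\qquad y\in B(x,\delta).
\end{equation}
If not, there is $(y,t_0)\in\supp v$ with $d(x,y)+|t_0|<\theta(x)$. Put
\[
\Phi(x',t)=(1+\e)\,d(x,x')+\sqrt{(t-t_0)^2+\e^2}.
\]
For small $\e>0$ the set $\{\Phi\le\Phi(y,t_0)\}$ is a compact subset of
$B(x,\delta)\times(-\theta(x),\theta(x))$. Hence $\Phi$ attains its minimum
over $\supp v$ at a point of this set, and $x'\ne x$ at that point. There
$\Phi$ is smooth and $|\Phi_t|<1<|\nabla_{x'}\Phi|_g$, which contradicts
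Theorem \ref{theo:T}.

In the first case $\theta=\tau$ on $E\cap\Omega$. Applying (\ref{eq:theta})
along paths in $\Omega$ gives $\theta(x)\ge\tau-d(x,E)$. In the second case,
enlarge $\Omega$ slightly near a point $z\in E$, extend the coefficients
smoothly, and extend $v$ by zero. This gives an $H^2_{loc}$ solution, and
paths starting in the added part give $\theta(x)\ge\tau-d(x,z)$. \qed

\medskip
For $\Gamma$ open in $\Gamma_0$, let $\F(\Gamma,\tau)$ be the space of
functions in $C_0^\infty(\Gamma\times(-\tau,\tau))$ that are \emph{odd} in
$t$. Formula (\ref{eq:bl}) below is Blagoveshchenskii's identity. Writing
it with odd controls is customary in the BC-method (cf.\ \cite{B3}).

\begin{lemma}\label{lma:id}
Let $f,h\in C_0^\infty(\Gamma_0\times\R)$, with $h$ odd in $t$, and let
$\psi\in\D$. Then
\begin{align}
(Wf,\psi)&=\int_{-\infty}^0\int_{\Gamma_0}f\;\overline{NS(t)\psi}
\;d\sigma\,dt,\label{eq:green}\\
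C(s)Wh&=Wh^s,\quad\text{where}\quad
h^s(t)=\tfrac12\big(h(t+s)+h(t-s)\big),\label{eq:shift}\\
(Wf,Wh)&=\frac12\int_{-\infty}^0\int_{\Gamma_0}f(z,t)
\Big(\int_{-t}^{t}\overline{\Lambda h(z,s)}\,ds\Big)d\sigma\,dt .
\label{eq:bl}
\end{align}
\end{lemma}

{\bf Proof:} Let $u=u^f$ and $v=S(t)\psi$. By Green's formula,
\[
\frac{d}{dt}\big[(u,v_t)-(u_t,v)\big]=(Pu,v)-(u,Pv)
=\int_{\Gamma_0}f\,\overline{Nv}\,d\sigma .
\]
Integrating over $t<0$ gives (\ref{eq:green}). Since $h$ is odd,
$\frac12(u^h(t)+u^h(-t))$ is a smooth solution with zero boundary values
and Cauchy data $(Wh,0)$ at $t=0$. Therefore $Wh\in\D$ and
\[
C(t)Wh=\tfrac12\big(u^h(t)+u^h(-t)\big).
\]
This is (\ref{eq:shift}). It also gives
$NS(t)Wh=\frac12\int_{-t}^t\Lambda h\,ds$ on $\Gamma_0$, so (\ref{eq:bl})
is (\ref{eq:green}) with $\psi=Wh$. \qed

\begin{lemma}\label{lma:ctrl}
Let $\tau>0$.

{\rm(a)} If $E$ is open in $\Gamma_0$, then $W\F(E,\tau)$ is a dense
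subspace of $L^2(B(E,\tau))$.

{\rm(b)} If $E$ is open in $\Om$, then the functions $C(t)\psi$ with
$\psi\in L^2(E)$, $|t|<\tau$, span a dense subspace of $L^2(B(E,\tau))$.
\end{lemma}

{\bf Proof:} In either case call the subspace $X_\tau$. It lies in
$L^2(B(E,\tau))$ by the finite speed of propagation. By (\ref{eq:shift}) or
(\ref{eq:cos}), $C(s)X_{\tau-\e}\subset X_\tau$ for $|s|<\e$. Let
$w\perp X_\tau$. Take an even mollifier $\chi_\e\in C_0^\infty(-\e,\e)$ and
put $w_\e=\int\chi_\e(s)C(s)w\,ds$. Then $w_\e\in\D$,
$w_\e\perp X_{\tau-\e}$, and $w_\e\to w$ as $\e\to0$.

The solution $v=S(t)w_\e$ is smooth, odd in $t$, and zero on
$\partial\Omega$. In case (a), (\ref{eq:green}) gives $Nv=0$ on $E$ for
$\e-\tau<t<0$, hence for $|t|<\tau-\e$. In case (b), $v_t=C(t)w_\e$
vanishes on $E$ for $|t|<\tau-\e$, and so does $v$. By Lemma \ref{lma:uc},
$w_\e=v_t(\cdot,0)=0$ on $B(E,\tau-\e)$. Thus $w=0$ on $B(E,\tau)$. \qed

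\section{The unitary operator.}

From now on the hypotheses of Theorem \ref{theo:main} hold, and the index
$p$ marks the objects belonging to $L_p$. Put $T=T_0/2$ and translate time
so that the D-to-N operators agree on $\Gamma_0\times(-T,T)$. Let
$\F=\F(\Gamma_0,T)$. On $\Gamma_0$ we have $d\sigma_2=\rho\,d\sigma_1$ with
a smooth $\rho>0$. It will turn out at the end that $\rho=1$.

Let $Q_p(f,h)=(W_pf,W_ph)$. By (\ref{eq:bl}),
\begin{equation}\label{eq:Q}
Q_2(f,h)=Q_1(\rho f,h),\qquad
f\in C_0^\infty(\Gamma_0\times(-T,T)),\quad h\in\F .
\end{equation}

\begin{lemma}\label{lma:U}
There is a unitary operator $U:H_1\to H_2$ such that
\begin{align}
&UW_1(\sqrt\rho\,h)=W_2h,\qquad h\in\F,\label{eq:UW}\\
&UL^2(B_1(\Gamma,\tau))=L^2(B_2(\Gamma,\tau)),\qquad
\Gamma\ \text{open in}\ \Gamma_0,\quad 0<\tau\le T,\label{eq:UB}\\
&UC_1(t)=C_2(t)U,\qquad t\in\R.\label{eq:UC}
\end{align}
Moreover, $UP_1=P_2U$ and $U\D_1=\D_2$.
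\end{lemma}

{\bf Proof:} Both forms $Q_p$ are Hermitian, so (\ref{eq:Q}) gives
$Q_1(\rho f,h)=Q_1(f,\rho h)$ for $f,h\in\F$. Hence
\[
Q_1(q(\rho)f,h)=\overline{Q_1(q(\rho)h,f)}
\]
for every real polynomial $q$. By (\ref{eq:bl}), each side is the integral
of $q(\rho)$ against a fixed function in $C_0^\infty(\Gamma_0)$. By the
Weierstrass theorem we may therefore replace $q(\rho)$ with $\sqrt\rho$.
Using this with $\sqrt\rho\,f$ in place of $f$, we get
\[
Q_2(f,h)=Q_1(\sqrt\rho\,f,\sqrt\rho\,h),\qquad f,h\in\F .
\]

Choose $\tau_0<T$ with $B_1(\Gamma_0,\tau_0)=\Om_1$. By Lemma
\ref{lma:ctrl}(a), $W_1\F(\Gamma_0,\tau_0)$ is dense in $H_1$. So
(\ref{eq:UW}) defines an isometry $U$ of $H_1$ into $H_2$. Multiplication
by $\sqrt\rho$ maps each $\F(\Gamma,\tau)$ onto itself, and the same lemma
gives (\ref{eq:UB}).

If $h\in\F(\Gamma_0,\tau_0)$ and $|s|<T-\tau_0$, then $h^s\in\F$, and by
(\ref{eq:shift})
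\[
UC_1(s)W_1(\sqrt\rho\,h)=UW_1(\sqrt\rho\,h^s)=W_2h^s
=C_2(s)UW_1(\sqrt\rho\,h).
\]
By density, (\ref{eq:UC}) holds for small $t$. It follows for all $t$ from
$C_p(2t)=2C_p(t)^2-I$.

The range of $U$ is closed, is invariant under all $C_2(t)$, and contains
$L^2(B_2(\Gamma_0,T))$. By Lemma \ref{lma:ctrl}(b), with $\tau$ larger than
the diameter of $\Om_2$, it is all of $H_2$. Finally, by the spectral
theorem $P_p\psi=\lim_{t\to0}2t^{-2}(\psi-C_p(t)\psi)$, and the limit
exists exactly when $\psi$ is in the domain of $P_p$. This gives the last
assertion. \qed

\section{The global step.}

For real functions $a\in C(\Om_1)$ and $b\in C(\Om_2)$ we write $a\sim b$
if
\[
U(au)=b\,Uu\qquad\text{for all }u\in H_1 .
\]
Unitarily equivalent operators have the same spectrum, so $a$ and $b$ then
have the same range. The relation is preserved by linear combinations,
products and uniform limits. Hence the functions that occur in it form
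closed subalgebras $\A_p\subset C(\Om_p;\R)$ containing the constants, and
$\sim$ is an isometric isomorphism of $\A_1$ onto $\A_2$. By the spectral
theorem,
\begin{equation}\label{eq:spec}
a\sim b\quad\Longleftrightarrow\quad
UL^2(\{a<\tau\})=L^2(\{b<\tau\})\ \text{ for all }\tau\in\R .
\end{equation}

\begin{lemma}\label{lma:dist}
{\rm(a)} $d_1(\cdot,z)\sim d_2(\cdot,z)$ for every $z\in\Gamma_0$.

{\rm(b)} If $a\sim b$ and $\min a=0$, then
$d_1(\cdot,\{a=0\})\sim d_2(\cdot,\{b=0\})$.
\end{lemma}

{\bf Proof:} Let $E_p$ be nonempty open subsets of $\Om_p$ with
$UL^2(E_1)=L^2(E_2)$. By (\ref{eq:UC}) and Lemma \ref{lma:ctrl}(b), $U$
maps $L^2(B_1(E_1,\tau))$ onto $L^2(B_2(E_2,\tau))$ for every $\tau>0$. By
(\ref{eq:spec}), this means that
\[
d_1(\cdot,E_1)\sim d_2(\cdot,E_2).
\]
For (a), use (\ref{eq:UB}) and take $E_p=B_p(\Gamma_\e,\e)$, where
$\Gamma_\e=\{z'\in\Gamma_0:|z'-z|<\e\}$. For (b), use (\ref{eq:spec}) and
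take $E_1=\{a<\e\}$, $E_2=\{b<\e\}$. In both cases the distance functions
converge uniformly to the required ones as $\e\to0$. \qed

\medskip
The next lemma concerns one domain and makes no reference to the wave
equation.

\begin{lemma}\label{lma:alg}
Let $\A$ be a closed subalgebra of $C(\Om;\R)$ containing the constants.
Suppose that

{\rm(i)} $d(\cdot,z)\in\A$ for every $z\in\Gamma_0$;

{\rm(ii)} $d(\cdot,y)\in\A$ whenever some nonnegative $a\in\A$ has $y$ as
its only zero.

\noindent Then $\A=C(\Om;\R)$.
\end{lemma}

{\bf Proof:} The set $F=\{x\in\Om:d(\cdot,x)\in\A\}$ is closed and contains
$\Gamma_0$. Call $y'$ a \emph{twin} of $y$ if $d(y',x)=d(y,x)$ for all
$x\in F$. If $\{x_k\}$ is a dense sequence in $F$, then
\[
a=\sum_{k\ge1}2^{-k}\big(d(\cdot,x_k)-d(y,x_k)\big)^2
\]
belongs to $\A$ and vanishes exactly at the twins of $y$. So by (ii),
\emph{a point whose only twin is itself belongs to $F$}. Let $G$ be the
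interior of $F\cap\Omega$.

\emph{$G$ is not empty.} Take $z_0\in\Gamma_0$ and $\delta>0$ with
$B(z_0,2\delta)\cap\partial\Omega\subset\Gamma_0$. Let $y\in B(z_0,\delta)$
and let $y'$ be a twin of $y$. Then $y'\in B(z_0,\delta)$, so all boundary
points nearest to $y$ or to $y'$ lie in $\Gamma_0\subset F$. Hence $y$ and
$y'$ have a common nearest boundary point $z$, at the same distance $s$. A
shortest path to the boundary is a normal geodesic, so both points are the
end of the inner normal geodesic of length $s$ from $z$. Thus $y'=y$, and
$B(z_0,\delta)\subset F$.

\emph{$G$ is closed in $\Omega$.} Let $x_0\in\overline G\cap\Omega$. Take
$\delta$ so small that $B(x_0,2\delta)$ is a strongly convex ball in
$\Omega$, and take $x\in G\cap B(x_0,\delta)$. Let $y\in B(x,\delta)$ and
let $y'$ be a twin of $y$. Then $y'\in B(x,\delta)$, and the functions
$d(\cdot,y)^2$ and $d(\cdot,y')^2$ coincide near $x$. Their gradients at
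$x$ are $-2\exp_x^{-1}y$ and $-2\exp_x^{-1}y'$, so $y'=y$. Thus
$B(x,\delta)\subset F$, and $x_0\in G$.

Since $\Omega$ is connected, $G=\Omega$, and so $F=\Om$. Therefore $\A$
separates points, and the Stone--Weierstrass theorem applies. \qed

\medskip
{\bf Remark 4.1} Condition (i) alone is not enough. In a planar domain with
a bent corridor, all shortest paths from $\Gamma_0$ to some open set may
pass through one boundary point $w$. Points of that set equidistant from
$w$ are then not separated by the distances to $\Gamma_0$. Condition (ii)
supplies new centers, and the proof uses only short geodesics.

\medskip
{\bf Proof of Theorem \ref{theo:main}:} By Lemmas \ref{lma:dist} and
\ref{lma:alg}, $\A_p=C(\Om_p;\R)$ for $p=1,2$. By the Gelfand--Kolmogorov
theorem, an isomorphism between the algebras of real continuous functions
on two compact Hausdorff spaces is the composition with a homeomorphism.
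So there is a homeomorphism $\varphi:\Om_2\to\Om_1$ with
$a\sim a\circ\varphi$ for all $a$. Like any homeomorphism of manifolds with
boundary, it maps the boundary onto the boundary. Lemma \ref{lma:dist}(a)
shows that $\varphi(z)=z$ on $\Gamma_0$. Lemma \ref{lma:dist}(b), applied
to $a=d_1(\cdot,\varphi(y))$, shows that $\varphi$ preserves distances.
With $m=U1$ we have
\begin{equation}\label{eq:comp}
Uu=m\cdot(u\circ\varphi),\qquad u\in C(\Om_1).
\end{equation}
It remains to check smoothness and the value of the gauge on $\Gamma_0$.
(For the passage from an intertwining operator of the form (\ref{eq:comp})
to an isometry, cf.\ \cite{AE}.)

\emph{The interior.} Recall that $U\D_1=\D_2$ and
$C_0^\infty(\Omega_p)\subset\D_p\subset C^\infty(\Om_p)$. Taking
$u\in C_0^\infty(\Omega_1)$ equal to $1$ near a given point, we see that
$m$ is smooth in $\Omega_2$. It has no zeros there, since every function in
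$C_0^\infty(\Omega_2)$ has the form (\ref{eq:comp}). Hence
$u\circ\varphi=Uu/m$ is smooth for all $u\in C_0^\infty(\Omega_1)$, that
is, $\varphi$ is smooth in $\Omega_2$. The same argument for $U^{-1}$ shows
that $\varphi^{-1}$ is smooth in $\Omega_1$.

Put $c=m\circ\varphi^{-1}$. The identity $UP_1=P_2U$ is now
(\ref{eq:main}) for $u\in C_0^\infty(\Omega_1)$. Comparing the second order
terms, and then the first order terms, we find
\begin{equation}\label{eq:coef}
\varphi^*g_1=g_2,\qquad
\frac{\partial c}{\partial x_j}=i\,(A^{(1)}_j-\tilde A_j)\,c .
\end{equation}
Here $A^{(p)}=\sum_jA^{(p)}_jdx_j$ is the magnetic potential of $P_p$, and
$\tilde A=(\varphi^{-1})^*A^{(2)}$.

\emph{The boundary.} In each domain use semigeodesic coordinates
$(z,s)\in\partial\Omega_p\times[0,2\e)$, with $\e$ small. The point $(z,s)$
is the only point at distance $s$ both from $z$ and from the boundary.
Therefore $\varphi(z,s)=(\varphi(z),s)$. Taking $s=\e$, we see that
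$z\mapsto\varphi(z)$ is a diffeomorphism of the boundaries. So $\varphi$ is
a diffeomorphism of $\Om_2$ onto $\Om_1$, and $\tilde A$ is smooth in
$\Om_1$. By (\ref{eq:coef}),
\[
c(z,s)=c(z,\e)\exp\Big(i\int_\e^s(A^{(1)}-\tilde A)(\partial_s)\,ds'\Big),
\]
so $c$ is smooth and has no zeros up to the boundary. Being an identity
between differential operators, (\ref{eq:main}) now holds for all
$u\in C^\infty(\Om_1)$.

\emph{The gauge on $\Gamma_0$.} Since $\varphi$ is an isometry that fixes
$\Gamma_0$ pointwise, $\rho=1$. Let
$f\in C_0^\infty(\Gamma_0\times(-T,T))$, not necessarily odd. By
(\ref{eq:Q}) and (\ref{eq:UW}),
\[
(W_2f,W_2h)=(W_1f,W_1h)=(UW_1f,W_2h),\qquad h\in\F .
\]
As $W_2\F=UW_1\F$ is dense in $H_2$, we get
$W_2f=UW_1f=(c\,W_1f)\circ\varphi$. At $z\in\Gamma_0$ this reads
$f(z,0)=c(z)f(z,0)$. Hence $c=1$ on $\overline{\Gamma_0}$, that is,
$c\in G_0(\Om_1)$. \qed

\end{document}
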